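# Online and Incremental Fractional Vertex Cover on Trees by Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of a forest arrive one at a time and must be kept covered by fractional vertex weights that never decrease. Baligács et al. proved that their online RGB algorithm is $\frac{11}{6}$-competitive for this problem. We prove the same theorem in a few lines. Once the three colors of the algorithm are read as binary digits, correctness is the identity $4+4=4+2+2=4+2+1+1$, and the competitive ratio follows from counting the vertices and edges of a forest. The count also shows that $\frac{11}{6}$ is the exact ratio of the algorithm.

We also give short proofs of both halves of their second result, that the optimal ratio is $\frac32$ when the arrival sequence is known in advance.

## 1 Introduction and Related Work

This note concerns fractional vertex covers of a forest that grows edge by edge. After each arrival, the endpoints of every edge seen so far must have total weight at least $1$, and weight placed on a vertex can never be removed. An algorithm is judged by the worst ratio between its total weight and the current optimum. An *online* algorithm learns of an edge only when it arrives, whereas an *incremental* algorithm is given the whole sequence at the start.

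On general graphs, Wang and Wong [6] obtained the online ratio $1.901$ under vertex arrivals. Under edge arrivals, Tang and Zhang [5] showed that the trivial ratio $2$ cannot be improved. Baligács et al. [1] went below $2$ on forests with their $\frac{11}{6}$-competitive RGB algorithm, which colors edges first-fit, much like the Min-Index matching algorithms of Buchbinder, Segev and Tkach [4]. Their analysis roots the forest and discharges the vertex weights onto the edges. It checks for each of seven color sets that no weight is left over, and then distinguishes two cases for blue edges to show that the result scales to a fractional matching.

Two later algorithms have better ratios: $4-\sqrt5$, due to Bienkowski [2], and $\frac74$, due to Bosek, Gutowski, Putra and Zych-Pawlewicz [3]. Each maintains a fractional matching alongside the cover. Each analysis verifies an invariant for three types of arriving edges, using inequalities for a tuned piecewise linear function.

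We do not improve these ratios. Our contribution is a direct proof of the $\frac{11}{6}$ theorem for the unchanged RGB algorithm (Section 2). It computes the cost exactly and compares it with the sizes of three ordinary matchings. No rooting, discharging, fractional matching or amortization over time is needed. The constants come from [1]: the proportions $4:2:1$ and a discount of $\frac16$ already appear in the discharging rules there. Our observation is that they give a closed formula for the weights, which can simply be summed. Counting components is also how acyclicity enters [2, 3], where each component carries a credit.

For the incremental model, Baligács et al. [1] showed that the optimal ratio is $\frac32$. Section 3 reproves this with their look-ahead idea and their hard instance. A direct count replaces their case analysis in the upper bound, and a telescoping sum replaces their linear program and its dual in the lower bound.

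## 2 The Online Algorithm

We first fix notation. Let $G=(V,E)$ be a forest whose edges arrive in the order $e_1,\dots,e_m$, and let $G_t=(V,\{e_1,\dots,e_t\})$. An algorithm maintains weights $y_v\in[0,1]$ that never decrease. At time $t$ they must form a *fractional vertex cover* of $G_t$, that is, $y_u+y_v\ge1$ for every edge $(u,v)$ of $G_t$.

We write $\mathrm{Alg}_t$ for the total weight at time $t$, and $\mathrm{Opt}_t$ for the minimum size of a vertex cover of $G_t$. Every matching of $G_t$ has at most $\mathrm{Opt}_t$ edges. (By Kőnig's theorem some matching has exactly that many, so $\mathrm{Opt}_t$ is also the fractional optimum.) An algorithm is *$\rho$-competitive* if $\mathrm{Alg}_t\le\rho\cdot\mathrm{Opt}_t$ for all inputs and all $t$.

**Definition 1** (RGB algorithm [1]). An arriving edge is colored red if it shares no endpoint with a red edge. Failing that, it is colored green if it shares no endpoint with a green edge, and blue otherwise.

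Give red, green and blue the *values* $4$, $2$ and $1$. Let $s(v)$ be the sum of the values of the distinct colors on the edges at $v$. Isolated vertices have weight $0$, and every other vertex has weight
$$y_v=\frac{s(v)-1}{6}.$$

These are exactly the weights listed case by case in [1]:

| colors at $v$ | B | G | GB | R | RB | RG | RGB |
|---|---|---|---|---|---|---|---|
| $y_v$ | $0$ | $1/6$ | $2/6$ | $3/6$ | $4/6$ | $5/6$ | $1$ |

We check correctness first and then bound the cost.

**Lemma 2.** *The weights of the RGB algorithm never decrease, and they form a fractional vertex cover at all times.*

*Proof.* Once $v$ has an edge, $s(v)$ lies between $1$ and $7$ and can only grow. So the weights lie in $[0,1]$ and never decrease.

The color of an edge $(u,v)$ occurs at both endpoints, and each color of higher value occurs at one or both of them. Since
$$4+4\;=\;4+2+2\;=\;4+2+1+1\;=\;8,$$
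we have $s(u)+s(v)\ge8$, that is, $y_u+y_v\ge1$. ∎

**Theorem 3.** *On forests, the RGB algorithm satisfies $\mathrm{Alg}_t\le\frac{11}{6}\mathrm{Opt}_t$ at every time $t$.*

*Proof.* Let $G_t$ have $r$ red, $g$ green and $b$ blue edges, and $n$ non-isolated vertices. As $G_t$ is a forest, $n\ge r+g+b$.

The red edges form a matching, and so do the green edges, so they touch $2r$ and $2g$ vertices, respectively. The blue edges form some number $k$ of vertex-disjoint trees, each with at least one edge, so they touch $b+k$ vertices. Summing $6y_v=s(v)-1$ over the non-isolated vertices gives
$$6\,\mathrm{Alg}_t\;=\;4\cdot2r+2\cdot2g+(b+k)-n\;\le\;7r+3g+k. \tag{1}$$

One edge from each blue tree forms a matching of size $k$. Hence each of $r$, $g$ and $k$ is at most $\mathrm{Opt}_t$, and $6\,\mathrm{Alg}_t\le11\,\mathrm{Opt}_t$. ∎

**Remark 4.** The constant is tight for this algorithm. Take a path $u_0v_1u_1\dots v_qu_q$ and attach a leaf $w_i$ to each $v_i$. Reveal all edges $(v_i,u_i)$, then all edges $(v_i,w_i)$, and then all edges $(v_i,u_{i-1})$. The three groups become red, green and blue, so $r=g=b=k=q$ and $n=3q+1$. By (1), the algorithm pays $(11q-1)/6$, while $\{v_1,\dots,v_q\}$ is a vertex cover of size $q$.

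## 3 The Incremental Model

Now the algorithm receives $G$ and the order of its edges in advance. All other definitions stay as in Section 2. We show that the ratio $\frac32$ is attainable and that no smaller ratio is.

### 3.1 A half-integral algorithm with ratio 1.5

The TwoChildRule of [1] treats an edge by looking ahead to see which of its endpoints gains a child first. We use a variant of this rule in which the weights have an explicit description.

Root every component of $G$. Let $d_t(v)$ be the number of children of $v$ that are joined to $v$ in $G_t$. An edge $(p,c)$ of $G_t$, with $p$ the parent, is *lonely* at time $t$ if $d_t(p)=1$ and $d_t(c)=0$.

**Definition 5.** At time $t$, every vertex $v$ has *base weight* $\min\{1,d_t(v)/2\}$. In addition, every lonely edge gives a *bonus* of $\frac12$ to the endpoint that is first to gain a child after time $t$, or to the parent if neither ever does. The weight $y_v$ is the base weight of $v$ plus any bonus it holds at time $t$.

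A lonely edge at $v$ is either the edge to its parent, when $d_t(v)=0$, or the edge to its only child, when $d_t(v)=1$. This gives the following property.

$(*)$ A vertex lies on at most one lonely edge, and if it lies on one, its base weight is at most $\frac12$.

**Lemma 6.** *These weights lie in $\{0,\frac12,1\}$, never decrease, and form a fractional vertex cover at all times.*

*Proof.* The first claim follows from $(*)$.

Base weights never decrease. A bonus stays with the same vertex until its edge stops being lonely. At that step, by the choice of the recipient, this vertex gains its first or second child. Its base weight therefore rises by $\frac12$, which makes up for the lost bonus.

An edge $(p,c)$ of $G_t$ has $d_t(p)\ge1$. If $d_t(p)\ge2$ or $d_t(c)\ge1$, the base weights cover it. Otherwise it is lonely, and it is covered by the base weight of $p$ together with the bonus. ∎

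**Theorem 7.** *The algorithm of Definition 5 is $\frac32$-competitive on forests.*

*Proof.* Let $C$ be a minimum vertex cover of $G_t$. In $G_t$, all children of a vertex outside $C$ lie in $C$, and each vertex has at most one parent. So the base weights outside $C$ sum to at most $|C|/2$.

Charge the bonus of each lonely edge to one of its endpoints in $C$. By $(*)$, the base weight of a vertex of $C$ plus its charge is at most $1$. Therefore $\mathrm{Alg}_t\le|C|/2+|C|=\frac32\mathrm{Opt}_t$. ∎

### 3.2 A matching lower bound on trees

**Theorem 8.** *If an incremental algorithm for fractional vertex cover is $\rho$-competitive on trees, then $\rho\ge\frac32$.*

*Proof.* As in [1], take a complete binary tree with layers $0,\dots,h$. In phase $i=1,\dots,h$, reveal the $2^i$ edges between layers $i-1$ and $i$. At the end of phase $i$, let $A_i$ be the total weight of layers $0,\dots,i$, and let $W_i$ be that of layers $0,\dots,i-1$. Set $W_0=0$.

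Consider the end of phase $i$. Layers $i-1,i-3,\dots$ form a vertex cover of size at most $2^{i-1}(1+\frac14+\frac1{16}+\cdots)=\frac23\cdot2^i$. Hence
$$W_i\le A_i\le\tfrac23\rho\cdot2^i. \tag{2}$$

Layer $i$ has weight $A_i-W_i$. Since weights never decrease, layer $i-1$ has weight at most $W_i-W_{i-1}$. Summing the covering constraints of the edges of phase $i$ counts layer $i$ once and layer $i-1$ twice, so
$$2^i\le(A_i-W_i)+2(W_i-W_{i-1})=A_i+W_i-2W_{i-1}.$$

Dividing by $2^i$ and using (2), we get
$$1\le\tfrac23\rho+\frac{W_i}{2^i}-\frac{W_{i-1}}{2^{i-1}}.$$

The sum over $i=1,\dots,h$ telescopes, and (2) once more gives
$$h\le\tfrac23\rho h+\frac{W_h}{2^h}\le\tfrac23\rho\,(h+1).$$
Thus $\rho\ge\frac{3h}{2(h+1)}$ for every $h$, and so $\rho\ge\frac32$. ∎
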